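# Testing convex hypotheses without a minimax theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Goldenshluger, Juditsky and Nemirovski on near-optimal testing of two convex hypotheses in a good observation scheme. The original proof obtains the test from a minimax theorem, after a normalization and a coercivity argument. We start from a pair of parameters with the largest Hellinger affinity and check directly that its likelihood ratio works. The check uses the Cauchy–Schwarz inequality, the assumed concavity and Fatou's lemma, once each. It needs no derivatives and applies unchanged to some infinite-dimensional models.

## 1 Introduction

In this paper we simplify the proof of the main result of Goldenshluger, Juditsky and Nemirovski [4, Theorem 2.1]. That result concerns two hypotheses, each placing the parameter of an observation in a convex compact set. For a class of models that includes Gaussian, Poisson and discrete observations, it states that a certain convex-concave function has a saddle point, and that this point yields a nearly optimal test.

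The difficulty lies in the existence of the saddle point. In [4] the candidate test statistics are first restricted to a subspace of centered functions. The objective is then shown to be coercive on this subspace, and the saddle point theorem for continuous convex-concave functions is applied. The later treatments [5] and [6, Section 2.4] also rely on coercivity and a minimax theorem, and we know of no earlier proof of the general statement that avoids them. We replace these three steps by Lemma 2.1, whose proof takes a few lines.

The test itself is known to be the likelihood ratio test for a Hellinger-closest pair. This is deduced from the saddle point in [4], and Dalalyan [2] stresses it as the natural description of the construction. For convex sets of *distributions*, such tests go back to Le Cam and Birgé [7, 1]. They can be justified by differentiating the affinity along mixtures, as sketched in [4, Section 2.3.2]; see [9] for a recent result of this type for Rényi divergences. That argument does not apply as it stands to convex sets of *parameters*. A mixture of two distinct Gaussian distributions, for instance, leaves the model, and differentiability in the parameter is not among the assumptions.

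Our argument adapts a classical device from proofs of minimax theorems (see, e.g., [3, Chapter VI, Section 2]): move the maximizer along a segment and use the best response to the moved point. In those proofs, strict convexity and compactness are needed to make the best responses converge. Here they are explicit log-likelihood ratios and converge pointwise, which is all that Fatou's lemma requires. The Cauchy–Schwarz bound (2) below, and the way error bounds are read off a saddle point, are taken from [4] and reproved here. Besides basic integration theory, we use only the continuity of a finite concave function on a relatively open convex subset of $\mathbb R^m$ [8, Theorem 10.1], and only for the continuity assertion of the theorem.

The paper is organized as follows. Section 2 describes the setting, states the theorem and proves the key lemma. Section 3 shows what the same argument gives in infinite dimension. The appendix completes the proofs.

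## 2 Situation and main result

### 2.1 Assumptions and goal

We observe $\omega\sim P_\mu$, where $\mu\in\mathcal M$ is unknown, and write $\mathbf E_\mu$ for expectation under $P_\mu$. As in [4], the observation scheme is assumed to be *good*:

1. The set $\mathcal M\subset\mathbb R^m$ is convex and relatively open.
2. The observation space $\Omega$ is Polish and carries a $\sigma$-finite Borel measure $P$ of full support. Each $P_\mu$ has a density $p_\mu(\omega)>0$ with respect to $P$, continuous in $\mu$ and $\omega$. On each compact set of parameters the densities have a common integrable majorant.
3. A finite-dimensional linear space $\mathcal F$ of continuous functions on $\Omega$ is given. It contains the constants and all functions $\ln(p_\mu/p_\nu)$, $\mu,\nu\in\mathcal M$.
4. For each $\phi\in\mathcal F$, the function $\mu\mapsto\ln\mathbf E_\mu e^{\phi}$ is finite and concave on $\mathcal M$.

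Let $X,Y\subset\mathcal M$ be nonempty, convex and compact. The goal is to decide between $H_X:\mu\in X$ and $H_Y:\mu\in Y$. A *test* is a Borel function $T:\Omega\to\{-1,1\}$, the value $1$ meaning that $H_X$ is accepted. Its *risk* is the larger of
$$
\epsilon_X=\sup_{x\in X}P_x\{T=-1\},\qquad \epsilon_Y=\sup_{y\in Y}P_y\{T=1\}.
$$
The *simple test with detector* $\phi$ accepts $H_X$ exactly when $\phi(\omega)\ge0$.

For $x,y\in\mathcal M$, define the Hellinger affinity and the half log-likelihood ratio by
$$
\rho(x,y)=\int_\Omega\sqrt{p_xp_y}\,dP\in(0,1],\qquad \phi_{x,y}=\tfrac12\ln(p_x/p_y)\in\mathcal F .
$$
Substitution gives
$$
\mathbf E_x e^{-\phi_{x,y}}=\mathbf E_y e^{\phi_{x,y}}=\rho(x,y).\tag{1}
$$
For every measurable $\phi:\Omega\to\mathbb R$, the Cauchy–Schwarz inequality for $e^{-\phi/2}\sqrt{p_x}$ and $e^{\phi/2}\sqrt{p_y}$ gives
$$
\mathbf E_x e^{-\phi}\cdot\mathbf E_y e^{\phi}\ \ge\ \rho(x,y)^2 .\tag{2}
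$$
The ratio of these two functions is $e^{\phi_{x,y}-\phi}$. Hence equality holds in (2) if and only if $\phi-\phi_{x,y}$ is constant $P$-almost everywhere.

### 2.2 Main result

**Theorem 2.1** (Goldenshluger, Juditsky and Nemirovski [4]). *Under the above assumptions the following holds.*

(i) *The function*
$$
\Phi(\phi,[x;y])=\ln\mathbf E_xe^{-\phi}+\ln\mathbf E_ye^{\phi}
$$
*is continuous on $\mathcal F\times(X\times Y)$, convex in $\phi$ and concave in $[x;y]$. It has a saddle point $(\phi_*,[x_*;y_*])$, with minimum in $\phi$ and maximum in $[x;y]$. By adding a constant to $\phi_*$, any saddle point can be made to satisfy*
$$
\mathbf E_{x_*}e^{-\phi_*}=\mathbf E_{y_*}e^{\phi_*}.\tag{3}
$$
*Fix any saddle point satisfying (3), and let $\varepsilon_\star$ be the common value in (3). Then the saddle point value is $2\ln\varepsilon_\star$, and*
$$
\mathbf E_xe^{-\phi_*}\le\varepsilon_\star\quad\forall x\in X,\qquad \mathbf E_ye^{\phi_*}\le\varepsilon_\star\quad\forall y\in Y.\tag{4}
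$$
*For every $a\in\mathbb R$, the simple test with detector $\phi_*-a$ satisfies*
$$
\epsilon_X\le e^{a}\varepsilon_\star,\qquad\epsilon_Y\le e^{-a}\varepsilon_\star.\tag{5}
$$
*In particular, the simple test with detector $\phi_*$ has risk at most $\varepsilon_\star$.*

(ii) *Let $0\le\epsilon\le1/2$. If some test decides between $\omega\sim P_{x_*}$ and $\omega\sim P_{y_*}$ with error probabilities summing to at most $2\epsilon$, then*
$$
\varepsilon_\star\le2\sqrt{\epsilon(1-\epsilon)} .
$$

(iii) *The detector is $\phi_*=\frac12\ln(p_{x_*}/p_{y_*})$.*

**Remark.** The restriction $\epsilon\le1/2$ is implicit in [4] and cannot be dropped. If $X=Y$ is a singleton, then $\varepsilon_\star=1$ and every test has error sum $1$, so the bound fails for every $\epsilon\in(1/2,1]$. When the error sum is exactly $2\epsilon$, our proof gives the bound for all $\epsilon\in[0,1]$.

### 2.3 The key lemma

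By (1) and (2), the detector $\phi_{x,y}$ always minimizes $\Phi(\cdot,[x;y])$. This is one of the two saddle point inequalities. The following lemma supplies the other when $(x,y)$ maximizes the affinity.

**Lemma 2.1.** *Let $y\in\mathcal M$, and let $\bar x$ maximize $\rho(\cdot,y)$ over a convex set $X\subset\mathcal M$. Then*
$$
\mathbf E_xe^{-\phi_{\bar x,y}}\le\rho(\bar x,y)\qquad\forall x\in X.
$$

**Proof.** Put $r=\rho(\bar x,y)$ and fix $x\in X$. For $0<t<1$ let $x_t=(1-t)\bar x+tx$ and $\phi_t=\phi_{x_t,y}$. By (1) and the choice of $\bar x$,
$$
\mathbf E_{x_t}e^{-\phi_t}=\mathbf E_ye^{\phi_t}=\rho(x_t,y)\le r .
$$
By (2), it follows that
$$
\mathbf E_{\bar x}e^{-\phi_t}\ge r^2/\mathbf E_ye^{\phi_t}\ge r .
$$
Assumption 4, applied to $-\phi_t\in\mathcal F$, now yields
$$
\ln r\ \ge\ \ln\mathbf E_{x_t}e^{-\phi_t}\ \ge\ (1-t)\ln r+t\ln\mathbf E_xe^{-\phi_t},
$$
so $\mathbf E_xe^{-\phi_t}\le r$. As $t\to0$ we have $\phi_t\to\phi_{\bar x,y}$ pointwise, and Fatou's lemma gives the claim. $\square$

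**Remark.** The theorem is deduced from the lemma in Section A.1. The integrable majorant of assumption 2 is never used. Finite dimensionality of $\mathcal F$ and relative openness of $\mathcal M$ serve only to prove continuity of $\Phi$, on which nothing else in the proof depends.

## 3 Infinite-dimensional case

### 3.1 Situation and result

This section is not needed for Theorem 2.1. It records that Lemma 2.1 looks at one segment of parameters at a time, and so requires no topology on the detectors.

Let $(\Omega,P)$ be a measure space, let $X,Y$ be convex subsets of a real vector space, and let $p_\mu$, $\mu\in X\cup Y$, be positive probability densities. Suppose that for every segment $[\mu_0,\mu_1]$ in one of the two sets, and every point $w$ of the other set:

- (a) the map $\mu\mapsto p_\mu(\omega)$ is continuous on the segment for each $\omega$;
- (b) for each $z=(1-t)\mu_0+t\mu_1$ with $0<t<1$, the map $\mu\mapsto\ln\mathbf E_\mu\sqrt{p_w/p_z}$ is finite and concave on the segment.

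**Proposition 3.1.** *Suppose that $(x_*,y_*)\in X\times Y$ maximizes $\rho$ in each argument separately. Then (4) holds with $\phi_*=\phi_{x_*,y_*}$ and $\varepsilon_\star=\rho(x_*,y_*)$. No measurable detector satisfies (4) with a smaller constant, and $(x_*,y_*)$ maximizes $\rho$ over all of $X\times Y$.*

### 3.2 Basic examples

In both examples the parameters are positive functions. Thus, in the notation of (b), we have $\mu\le z/\min(t,1-t)$ on the segment, which makes the integrals below finite.

**Convex sets of densities.** Let $X,Y$ be convex sets of positive densities, with $p_\mu=\mu$. Condition (a) is clear. Condition (b) holds because $\int\mu\sqrt{w/z}\,dP$ is positive and affine in $\mu$. We recover the Le Cam–Birgé bound for positive densities, whenever a closest pair exists.

**Poisson processes.** Let $\omega$ be a Poisson process on $[0,1]$ with positive integrable intensity $\mu$, and let $P$ be the law of the process with unit intensity. Then
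$$
p_\mu(\omega)=e^{1-\int\mu}\prod_{s\in\omega}\mu(s),\qquad 
\ln\mathbf E_\mu\sqrt{p_w/p_z}=\tfrac12\int(z-w)+\int\big(\sqrt{w/z}-1\big)\mu .
$$
The first formula gives (a). The second is affine in $\mu$ and gives (b). Proposition 3.1 therefore applies to any two convex sets of such intensities that have a closest pair, with $\varepsilon_\star=\exp\{-\frac12\int(\sqrt{x_*}-\sqrt{y_*})^2\}$.

## A Proofs

### A.1 Proof of Theorem 2.1

**1°. A saddle point exists.** By Fatou's lemma, the function
$$
1-\rho(x,y)=\tfrac12\int_\Omega(\sqrt{p_x}-\sqrt{p_y})^2\,dP
$$
is lower semicontinuous. Hence $\rho$ attains its maximum over the compact set $X\times Y$ at some $(\bar x,\bar y)$. Put $\bar\phi=\phi_{\bar x,\bar y}=-\phi_{\bar y,\bar x}$. For all $x\in X$, $y\in Y$ and $\phi\in\mathcal F$,
$$
\Phi(\bar\phi,[x;y])\ \le\ 2\ln\rho(\bar x,\bar y)\ =\ \Phi(\bar\phi,[\bar x;\bar y])\ \le\ \Phi(\phi,[\bar x;\bar y]).
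$$
The first inequality is Lemma 2.1, applied to $X$ with $\bar y$ fixed and to $Y$ with $\bar x$ fixed. The equality is (1), and the last inequality is (2). Thus $(\bar\phi,[\bar x;\bar y])$ is a saddle point.

**2°. The detector and its errors.** Let $(\phi_*,[x_*;y_*])$ be any saddle point. Then
$$
\Phi(\phi_*,[x_*;y_*])\le\Phi(\phi_{x_*,y_*},[x_*;y_*])=2\ln\rho(x_*,y_*),
$$
so equality holds in (2). Therefore $\phi_*=\phi_{x_*,y_*}+c$ almost everywhere, for some constant $c$. This identity holds everywhere, since both sides are continuous and $P$ has full support.

By (1), the two sides of (3) equal $e^{-c}\rho(x_*,y_*)$ and $e^{c}\rho(x_*,y_*)$. So (3) holds exactly when $c=0$. This can always be arranged, because adding a constant to $\phi$ does not change $\Phi$. We obtain (iii), the identity $\varepsilon_\star=\rho(x_*,y_*)$, and the saddle point value $2\ln\varepsilon_\star$.

In view of (3), the saddle point inequalities $\Phi(\phi_*,[x;y_*])\le2\ln\varepsilon_\star$ and $\Phi(\phi_*,[x_*;y])\le2\ln\varepsilon_\star$ are precisely (4). The bounds (5) follow by taking expectations in
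$$
1_{\{\phi_*<a\}}\le e^{a-\phi_*},\qquad 1_{\{\phi_*\ge a\}}\le e^{\phi_*-a}.
$$

**3°. Near-optimality.** Item (ii) is a classical inequality of Le Cam [7]. We derive it from (2) by turning a test into a detector, as in the remark following [4, Theorem 2.1]. Let $T$ be a test with error sum $s=P_{x_*}\{T=-1\}+P_{y_*}\{T=1\}$. For $\lambda\in\mathbb R$, inequality (2) with $\phi=\lambda T$ and the bound $2\sqrt{uv}\le u+v$ give
$$
2\varepsilon_\star\le\mathbf E_{x_*}e^{-\lambda T}+\mathbf E_{y_*}e^{\lambda T}=se^{\lambda}+(2-s)e^{-\lambda}.
$$
Taking the infimum over $\lambda$, we get $\varepsilon_\star\le\sqrt{s(2-s)}$. The right side is at most $2\sqrt{\epsilon(1-\epsilon)}$ when $s\le2\epsilon\le1$. Randomized tests are covered by adjoining to $\omega$ an independent uniform variable, which leaves $\rho$ unchanged.

**4°. Convexity and continuity of $\Phi$.** Concavity in $[x;y]$ follows from assumption 4, and convexity in $\phi$ from Hölder's inequality. For continuity, it suffices to show that $\mathbf E_{\mu_n}e^{\phi_n}\to\mathbf E_\mu e^{\phi}$ whenever $(\phi_n,\mu_n)\to(\phi,\mu)$ in $\mathcal F\times\mathcal M$.

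Since $\mathcal F$ is finite-dimensional, $\phi_n\to\phi$ pointwise, and all $\phi_n$ lie in the convex hull of finitely many $\psi_1,\dots,\psi_N\in\mathcal F$. Hence $e^{\phi_n}\le h:=\sum_ie^{\psi_i}$. Each function $\nu\mapsto\ln\mathbf E_\nu e^{\psi_i}$ is finite and concave on the relatively open convex set $\mathcal M$, and therefore continuous. So $\mathbf E_{\mu_n}h\to\mathbf E_\mu h<\infty$. Fatou's lemma, applied to $e^{\phi_n}p_{\mu_n}$ and to $(h-e^{\phi_n})p_{\mu_n}$, gives respectively
$$
\liminf_n\mathbf E_{\mu_n}e^{\phi_n}\ge\mathbf E_\mu e^{\phi},\qquad\limsup_n\mathbf E_{\mu_n}e^{\phi_n}\le\mathbf E_\mu e^{\phi}.\qquad\square
$$

### A.2 Proof of Proposition 3.1

Relations (1) and (2) hold for arbitrary positive densities. Apart from them, the proof of Lemma 2.1 uses only the concavity in (b) and the pointwise convergence in (a). Applying it to $X$ with $y_*$ fixed, and to $Y$ with $x_*$ fixed, gives (4).

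By (2) at $(x_*,y_*)$, every measurable $\phi$ satisfies $\max\{\mathbf E_{x_*}e^{-\phi},\mathbf E_{y_*}e^{\phi}\}\ge\varepsilon_\star$, so the constant cannot be improved. Finally, for any $(x,y)\in X\times Y$, relations (2) and (4) give
$$
\rho(x,y)^2\le\mathbf E_xe^{-\phi_*}\cdot\mathbf E_ye^{\phi_*}\le\rho(x_*,y_*)^2.\qquad\square
$$
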